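\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\Kd}{K^{\mathrm{def}}}

\title{Atiyah--Segal theorems for approximate linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological Atiyah--Segal map sends a family of finite dimensional representations of a discrete group $G$ to a $K$--theory class on $BG$. For many groups, including lattices with property (T), it is far from an isomorphism. We show that the defect disappears when the relations of $G$ are imposed only up to an arbitrarily small error in the operator norm. For general linear representations with bounded generators, the resulting map is an isomorphism in every degree whenever $BG$ is finite and $G$ is a discrete subgroup of $GL_n(\C)$ or a residually finite hyperbolic group.

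In the unitary case, and for a wider class of groups, the map becomes an isomorphism after completion at the augmentation ideal. We also answer a question of Ramras comparing the unitary and general linear versions of the original map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of a group $G$ determines a vector bundle over $BG$. For compact Lie groups, Atiyah and Segal~\cite{AS} proved that these bundles account for all of $K$--theory: the ring $K^0(BG)$ is the completion of the representation ring at the ideal of virtual representations of dimension zero.

Representations of an infinite discrete group come in families. The representation ring is therefore replaced by Carlsson's deformation $K$--theory $\Kd_*(G)$, obtained by group-completing the representation spaces. When $BG$ is finite, Ramras~\cite{Ra} constructed the \emph{topological Atiyah--Segal map}
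$$\alpha_m\colon \Kd_m(G)\longrightarrow K^{-m}(BG)$$
in a unitary and a general linear version. The unitary map is an isomorphism in positive degrees for aspherical surfaces, but it can fail in several ways. Chern--Weil theory obstructs surjectivity in low degrees. For the Heisenberg group the kernel has infinite rank, and surjectivity fails in all odd degrees. For groups with Kazhdan's property (T) the reduced map has torsion image. No general comparison theorem is expected in~\cite{Ra}.

We prove that there is one, provided the relations of $G$ are only required to hold approximately. Fix a finite presentation $G=\langle S\mid R\rangle$. For $c\geq 1$ and $\ep>0$, let $\Hom_{c,\ep}(G,n)$ be the space of maps $\phi\colon S\to GL_n(\C)$ such that, in the operator norm,
\begin{equation}\label{ineq}
\|\phi(s)^{\pm1}\|<c(1+\ep)\quad(s\in S),\qquad \|\phi(r)-1\|<\ep\quad(r\in R).
\end{equation}
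As $\ep\to0$ these spaces shrink to a compact set of genuine representations. That set is $\Hom(G,U(n))$ when $c=1$, and these sets exhaust $\Hom(G,GL_n(\C))$ as $c\to\infty$. We group-complete \emph{before} letting $\ep\to0$, and write $K_m^{c,\ep}(G)$ for the resulting homotopy groups.

To allow torsion, let $X$ be a finite $G$--CW model of the classifying space for proper actions $\underline EG$. If $G$ is torsion-free, then $K_G^{-m}(X)=K^{-m}(BG)$. For small $\ep$, Ramras's construction extends to a map $\alpha\colon K_m^{c,\ep}(G)\to K_G^{-m}(X)$. Recall that $G$ is \emph{MF} if it embeds in the unitary group of some $\prod M_{k_n}(\C)/\bigoplus M_{k_n}(\C)$. Countable residually finite groups, and in particular finitely generated linear groups, are MF.

\begin{theorem}\label{main}
Let $G$ be an MF group with a finite model $X$ for $\underline EG$. Assume that $G$ is word hyperbolic, or that $G$ acts properly by isometries on a complete, simply connected manifold whose sectional curvature is non-positive and bounded below. Then for every $m\geq0$,
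$$\alpha\colon \colim_{c\to\infty}\,\varprojlim_{\ep}K_m^{c,\ep}(G)\longrightarrow K_G^{-m}(X)$$
is an isomorphism.
\end{theorem}

The theorem covers every discrete subgroup of $GL_n(\C)$ with a finite $\underline EG$, such as the Heisenberg group and $SL_n(\Z)$. In particular, it applies to groups whose finite dimensional representations are all rigid.

If $c$ is held fixed, the right statement is a completion theorem. Tensor product makes $\Lambda=\varprojlim_\ep K_0^{1,\ep}(G)$ into a ring that acts on all of these groups. Let $I\subset\Lambda$ be the ideal of elements of dimension zero.

\begin{theorem}\label{completion}
Let $G$ be an MF group with a finite model for $\underline EG$ and with a $\gamma$--element. For every $c\geq1$ and $m\geq0$, the map $\alpha$ induces an isomorphism
$$\varprojlim_{\ep,k}\ K_m^{c,\ep}(G)\big/I^kK_m^{c,\ep}(G)\ \cong\ K^{-m}(BG).$$
\end{theorem}

Groups that embed coarsely in Hilbert space have a $\gamma$--element~\cite{Tu2}. So Theorem~\ref{completion} applies to every linear group with a finite $\underline EG$~\cite{GHW}, and to mapping class groups~\cite{Ha,Mi}. For finite groups it is the classical statement. The closest earlier result is Willett's isomorphism theorem~\cite{Wi}, which concerns $c=1$, $m=0$ and a class of groups with the Haagerup property.

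The article is organized as follows.

\begin{itemize}
\item Sections~\ref{K-sec}--\ref{alpha-sec} set up the theory. They include a procedure that turns suitable infinite dimensional representations, unitary or not, into finite dimensional approximate ones.

\item In Section~\ref{comp-sec} we construct a section $\mu$ of $\alpha$ and show that $\mu\alpha$ is multiplication by an idempotent $\gamma\in\Lambda$. This proves Theorem~\ref{completion}. Section~\ref{prev-sec} discusses related work.

\item In Section~\ref{GL-sec} we deform $\gamma$ to the trivial representation through non-unitary approximate representations, with a norm bound independent of $\ep$. This proves Theorem~\ref{main}.

\item In Section~\ref{T-sec} we show that property (T) forces either a completion or an increase in $c$. We also answer~\cite[Question 5.4]{Ra}: genuine general linear families can produce classes that unitary families miss.
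\end{itemize}

\section{Approximate deformation $K$--theory}\label{K-sec}

We will need coefficients in a separable unital $C^*$--algebra $B$. Hilbert modules are countably generated, operators are adjointable, and ``compact'' has its Hilbert module meaning. We write $B[0,1]=C([0,1],B)$, and we choose a word $\tilde g$ representing each $g\in G$.

\begin{definition}
A \emph{$(c,\ep)$--representation} on a Hilbert $B$--module $E$ is a family of invertible operators $\phi(s)$, extended multiplicatively to words, that satisfies (\ref{ineq}). A \emph{$c$--representation} is a genuine representation of $G$ with $\|\phi(s)^{\pm1}\|\leq c$ for $s\in S$. Either is called \emph{finite} if $E$ is finitely generated projective.

Two finite $(c,\ep)$--representations are \emph{homotopic} if they are unitarily equivalent to the ends of a finite one over $B[0,1]$. Let $K^{c,\ep}(B)$ be the Grothendieck group of homotopy classes under direct sum.
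\end{definition}

The spaces $\Hom_{c,\ep}(G,n)$ form a unitary permutative action sequence in the sense of~\cite[\S2]{Ra}, and $K_m^{c,\ep}(G)$ is $\pi_m$ of the associated spectrum. Up to homotopy, a map from a finite complex $Y$ to $\coprod_n\Hom_{c,\ep}(G,n)_{hU(n)}$ is a finite $(c,\ep)$--representation over $C(Y)$. Hence~\cite[Corollary 2.8]{Ra} gives
\begin{equation}\label{Km}
K_m^{c,\ep}(G)=\ker\big(K^{c,\ep}(C(S^m))\to K^{c,\ep}(\C)\big),
\end{equation}
which the reader may take as the definition.

Because the inequalities (\ref{ineq}) are strict, $K^{c,\ep}=\colim_{\ep'<\ep}K^{c,\ep'}$. Moreover, a small perturbation of a $(c,\ep')$--representation is joined to it by a straight line of $(c,\ep)$--representations. The permitted size of the perturbation depends only on $c$, $\ep'$, $\ep$ and the presentation.

The tensor product of a $(c',\ep')$--representation over $\C$ with a $(c,\ep)$--representation has parameters $(cc',\ep+\ep'+\ep\ep')$. We obtain products
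\begin{equation}\label{prod}
\Big(\varprojlim_{\ep'}K^{c',\ep'}(\C)\Big)\times K^{c,\ep}(B)\longrightarrow K^{c'c,\ep}(B).
\end{equation}
In particular, $\Lambda$ is a commutative ring acting on each $K^{c,\ep}(B)$.

If $V$ is a finitely generated projective Hilbert $B'$--module, a unital $*$--homomorphism $B\to\mathcal L(V)$ gives a base change functor $-\otimes_BV$. ``Natural in $B$'' will always refer to these functors.

Fix $c$. For $\delta\geq0$, let $A_\delta$ be the universal unital $C^*$--algebra generated by invertible elements $u_\delta(s)$ with $\|u_\delta(s)^{\pm1}\|\leq c(1+\delta)$ and $\|u_\delta(r)-1\|\leq\delta$. Every finite $(c,\delta)$--representation is a base change of $u_\delta$, and $A_0$ is the inductive limit of the $A_\delta$ as $\delta\to0$.

\begin{lemma}\label{cont}
If an element of $K^{c,\ep}(A_{\delta_0})$ vanishes in $K^{c,\ep}(A_0)$, then it vanishes in $K^{c,\ep}(A_\delta)$ for some $\delta>0$.
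\end{lemma}

\begin{proof}
The vanishing is witnessed by finitely many matrices over $A_0$ and $A_0[0,1]$. The projections among them, and the equivalences between these projections, lift to some $A_\delta$ as in the proof that $K_0$ is continuous. Lift the other matrices to the appropriate corners. As $\delta\to0$, the inequalities (\ref{ineq}) eventually hold with a fixed margin, and the equations at the ends of the homotopy hold up to errors tending to zero. Straight line homotopies remove these errors.
\end{proof}

\section{Finite approximations arising from Fredholm operators}\label{tame-sec}

\subsection{Tame representations}

\begin{definition}
A $(c,\ep)$--representation $\phi$ is \emph{quasidiagonal} if there are compact projections $P_n$ converging strongly to $1$ with $\|[P_n,\phi(s)]\|\to0$ for $s\in S$. A $c$--representation $\phi$ is \emph{tame} if for each $\ep>0$ there is a $(c,\ep)$--representation $\sigma$ such that $\phi\oplus\sigma$ is quasidiagonal.
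\end{definition}

Quasidiagonality is unaffected by compact perturbations. Tameness passes to orthogonal summands, countable direct sums, and base changes. The tensor product of a tame $1$--representation over $\C$ with a finite $c$--representation is tame.

\begin{lemma}\label{limit}
Let $\phi$ be a $c$--representation on $E$. Suppose that for each $\ep$ there are quasidiagonal $(c,\ep)$--representations $\psi_n$ on modules $E_n$, and contractions $v_n\colon E\to E_n$, such that
$$v_n^*v_n-1,\qquad v_n\phi(s)-\psi_n(s)v_n,\qquad v_n\phi(s)^*-\psi_n(s)^*v_n$$
tend strongly to zero. Then $\phi$ is tame. In particular, a $c$--representation that is a $*$--strong limit of tame $c$--representations on $E$ is tame.
\end{lemma}

\begin{proof}
The sum $\sigma=\bigoplus\psi_n$ is a quasidiagonal $(c,2\ep)$--representation. Fix finitely many vectors $\xi\in E$ and $\xi'\in\bigoplus_{n<N}E_n$. We need a compact projection that nearly fixes them and nearly commutes with $\phi\oplus\sigma$, to any prescribed accuracy.

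From a quasicentral approximate unit, choose a compact positive contraction $e$ on $E$ that nearly fixes each $\xi$ and nearly commutes with $\phi(S)$. For large $n\geq N$, the operator $x=v_ne$ nearly intertwines $\phi(s)$ with $\psi_n(s)$ in norm, and likewise their adjoints. Also $x^*x\xi$ is close to $\xi$. Extend the unitary
$$U=\begin{pmatrix}(1-x^*x)^{1/2}&-x^*\\ x&(1-xx^*)^{1/2}\end{pmatrix}$$
from $E\oplus E_n$ by the identity. It nearly commutes with $\phi\oplus\sigma$, fixes $\xi'$, and moves $\xi$ close to $x\xi\in E_n$. Choose a compact projection $P$ that nearly commutes with $\sigma$ and nearly fixes the vectors $x\xi$ and $\xi'$. Then $U^*(0\oplus P)U$ is the desired projection.
\end{proof}

\begin{lemma}\label{path}
Let $\phi_\tau$, $0\leq\tau\leq1$, be a norm continuous path of $c$--representations on $E$, with $\phi_0$ tame. Then $\phi_1$ is tame, and the whole path is a tame representation over $B[0,1]$.
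\end{lemma}

\begin{proof}
Let $\A$ be the unital $C^*$--algebra generated by all the $\phi_\tau(s)$, and let $(e_n)$ be an approximate unit of compact operators that is quasicentral for $\A$. The formula $f\otimes a\mapsto(f(e_n)a)_n$ defines a unital $*$--homomorphism from $C([0,1],\A)$ to the algebra of bounded sequences of operators modulo null sequences.

A function $a(\tau)$ with $a(0)=0$ is sent to the class of a sequence of compact operators converging $*$--strongly to $a(1)$. This is clear for elementary tensors and passes to norm limits. So the image of $\tau\mapsto\phi_\tau(s)$ is represented by compact perturbations $\psi_n(s)$ of $\phi_0(s)$ that converge $*$--strongly to $\phi_1(s)$.

Given $\ep$, each $\psi_n$ with $n$ large is a $(c,\ep)$--representation, and $\psi_n\oplus\sigma$ is quasidiagonal whenever $\phi_0\oplus\sigma$ is. Lemma~\ref{limit} shows that $\phi_1$ is tame. For the last statement, apply this result over $B[0,1]$ to the path $\tau'\mapsto(\phi_{\tau\tau'})_\tau$.
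\end{proof}

The next lemma is the only place where we use the MF hypothesis.

\begin{lemma}\label{regular}
Suppose $G$ is MF. Then the following unitary representations are tame:
\begin{enumerate}
\item those on Hilbert spaces that are weakly contained in the regular representation $\lambda$;
\item those on Hilbert $B$--modules carrying a nondegenerate covariant representation of $C_0(Z)$, where $Z$ is a second countable, locally compact, proper $G$--space.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\neq1$. There are a constant $a>0$, maps $\phi_n\colon S\to U(k_n)$ with $\phi_n(r)\to1$ for $r\in R$, and unit vectors whose matrix coefficients $z_n$ at $\tilde g$ have real part at most $1-a$. By adding a trivial summand we may replace $z_n$ by $(1+z_n)/2$, which has modulus at most $(1-a/2)^{1/2}$. Now take a fixed high tensor power, tensor over finitely many $g$, and let $n$ be large.

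A diagonal argument yields finite dimensional unitary $\psi_n$, with $\psi_n(r)\to1$, and unit vectors $\xi_n$ for which the vectors $\psi_n(\tilde g)\xi_n$ are asymptotically orthonormal. Define $v_n\delta_g=\psi_n(\tilde g)\xi_n$ for $g$ in a slowly growing finite set, and $v_n\delta_g=0$ otherwise. After rescaling by factors tending to $1$, these operators satisfy Lemma~\ref{limit}. Thus $\lambda$ is tame.

In case (1), Voiculescu's theorem~\cite{Vo1} provides asymptotically intertwining isometries into $\lambda^{\oplus\infty}$, so Lemma~\ref{limit} applies again. In case (2), choose a cut-off function $\chi$ on $Z$, so that $\sum_g\chi(g^{-1}z)^2=1$. The map $\xi\mapsto\sum_g\delta_g\otimes\chi\,\phi(g)^{-1}\xi$ embeds $\phi$ as an orthogonal summand of $\lambda\otimes1_E$. By Kasparov's stabilization theorem, the latter is a summand of $(\lambda\otimes1_B)^{\oplus\infty}$.
\end{proof}

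\subsection{Truncation}

A \emph{$c$--cycle} over $B$ is a triple $z=(\phi_+,\phi_-,T)$, where $\phi_\pm$ are $c$--representations on modules $E_\pm$, and $T\colon E_+\to E_-$ is a unitary intertwiner modulo compact operators. Note that $T$ then also intertwines the adjoints $\phi_\pm(s)^*$ modulo compacts. The cycle is \emph{tame} if $\phi_\pm$ are tame. We also write cycles as pairs $(\phi,F)$, with $F$ an odd operator on a graded module.

\begin{construction}\label{trunc}
Given a tame cycle and $\ep>0$, choose a $(c,\ep)$--representation $\sigma$ with $\phi_+\oplus\sigma$ quasidiagonal. Add $(\sigma,\sigma,1)$ to the cycle, keeping the same notation. Let $P_n$ be projections exhibiting the quasidiagonality of $\phi_+$.

Since $T^*T-1$ is compact, polar decomposition gives, for large $n$, partial isometries $W_n$ with
$$W_n^*W_n=1-P_n,\qquad W_n-T\text{ compact},\qquad \|W_n-T(1-P_n)\|\to0.$$
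These operators asymptotically intertwine $\phi_\pm(s)$ in norm, and likewise the adjoints. So $Q_n=1-W_nW_n^*$ is a compact projection that asymptotically commutes with $\phi_-$.

Write $\phi|P$ for the result of compressing the operators $\phi(s)$ to the range of $P$. For large $n$, both $\phi_+|P_n$ and $\phi_-|Q_n$ are finite $(c,\ep)$--representations, with a margin in (\ref{ineq}) independent of $n$. Set
$$\Theta(z)=[\phi_+|P_n]-[\phi_-|Q_n]\in K^{c,\ep}(B)\qquad(n\gg0).$$
\end{construction}

\begin{proposition}\label{Theta}
This gives a well-defined element $\Theta(z)\in\varprojlim_\ep K^{c,\ep}(B)$. It is additive, natural in $B$, compatible with increasing $c$, and invariant under homotopies given by tame cycles over $B[0,1]$. It vanishes when $T$ is an exact unitary intertwiner, and it equals $[\phi_+]-[\phi_-]$ when $\phi_\pm$ are finite. If $z$ is a tame $1$--cycle over $\C$ and $u$ is a finite $c$--representation, then $\Theta(z\otimes u)=\Theta(z)[u]$.
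\end{proposition}

\begin{proof}
We claim that two sequences $P_n$ and $P_n'$ give the same class for all large $n$. Taking $P'_n=P_{n+1}$ will then show that the class is eventually constant.

By comparing both sequences with a rapidly growing subsequence of $(P_n)$, we may assume that $\|P_n'P_n-P_n\|\to0$. Work modulo null sequences. Then $P_n'-P_n$ is a projection commuting with $\phi_+$, and $W_n'=W_n(1-P_n')$. Hence $Q_n'-Q_n=W_n(P_n'-P_n)W_n^*$. So, up to unitary equivalence and errors tending to zero,
$$\phi_+|P_n'=(\phi_+|P_n)\oplus\nu_n,\qquad \phi_-|Q_n'=(\phi_-|Q_n)\oplus\nu_n$$
with the same finite $\nu_n$. Straight line homotopies prove the claim.

Adding a quasidiagonal summand to $\sigma$ adds equal terms to the two sides of the difference. For two choices $\sigma$ and $\sigma'$ we have $\sigma\oplus(\phi_+\oplus\sigma')\cong\sigma'\oplus(\phi_+\oplus\sigma)$, so the class does not depend on $\sigma$.

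Naturality follows by applying base change to all the choices, and it implies homotopy invariance. For the product formula use $\sigma\otimes u$ and $P_n\otimes1$. The other statements are immediate from the construction.
\end{proof}

In particular, $\Theta$ is invariant under operator homotopies, in which the representation is held fixed.

\section{Topological $K$--theory and the Atiyah--Segal map}\label{alpha-sec}

From now on, $X$ is a finite model for $\underline EG$. A \emph{$G$--bundle} will mean a locally trivial bundle of finitely generated projective Hilbert $B$--modules over $X$, with an isometric action of $G$. Let $K_G(X;B)$ be the Grothendieck group of $G$--bundles.

For a finite complex $Y$, the group $K_G(X;C(Y))$ is the equivariant $K$--theory $K_G^0(X\times Y)$ of L\"uck and Oliver~\cite{LO}. It maps isomorphically to Kasparov's group $RKK^G(X;\C,C(Y))$ of equivariant Fredholm families over $X$; see~\cite[\S3]{LO} and~\cite[\S6]{EM}. We write
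$$p^*\colon KK^G(\C,B)\longrightarrow RKK^G(X;\C,B)$$
for the passage to constant families.

Choose a compactly supported function $\chi\geq0$ on $X$ whose translates $\chi_g(x)=\chi(g^{-1}x)$ satisfy $\sum\chi_g^2=1$. Given a $(c,\ep)$--representation $\phi$ on $E$, put $\phi_{g,h}=\phi(\widetilde{g^{-1}h})$, and let $e_\phi(x)$ be the operator on $\ell^2G\otimes E$ with entries
$$\chi_g(x)\chi_h(x)\,\phi_{g,h}.$$
This family is equivariant for $\lambda\otimes1$. The number of non-zero entries is bounded, and only finitely many elements $g^{-1}h$ occur. Hence $\|e_\phi^2-e_\phi\|=O(\ep)$, with a constant that depends on $c$ but not on $B$ or $E$.

For $\ep$ at most some $\ep_c>0$, holomorphic functional calculus turns $e_\phi$ into an idempotent. Let $\E_\phi$ be its image. When $\phi$ is finite this is a $G$--bundle. Nearby idempotents have isomorphic images, so $\phi\mapsto\E_\phi$ defines a natural homomorphism
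$$\alpha\colon K^{c,\ep}(B)\longrightarrow K_G(X;B).$$

For a genuine representation $u$ on $V$, the map $\xi\mapsto(\chi_g(x)u(g)^{-1}\xi)_g$ identifies $\E_u$ with $X\times V$. The action is diagonal, and the invariant metric is
\begin{equation}\label{metric}
h(x)=\sum_g\chi_g(x)^2\,u(g^{-1})^*u(g^{-1}),\qquad u(g)^*h(x)u(g)=h(g^{-1}x).
\end{equation}
Thus for torsion-free $G$, our $\alpha$ extends the map described in~\cite[Theorem 5.3]{Ra}.

After decreasing $\ep_c$, we have $\alpha(yx)=\alpha(y)\alpha(x)$ for $y\in\Lambda$. Indeed, consider the equivariant matrices with entries
$$a_{(g,g'),h}=\chi_g\chi_{g'}\chi_h\,\psi_{g,h}\otimes\phi_{g',h},\qquad b_{h,(g,g')}=\chi_g\chi_{g'}\chi_h\,\psi_{h,g}\otimes\phi_{h,g'}.$$
Up to errors $O(\ep)$ they satisfy $ab=e_\psi\otimes e_\phi$ and $ba=e_{\psi\otimes\phi}$. Therefore $\E_{\psi\otimes\phi}\cong\E_\psi\otimes\E_\phi$.

\begin{lemma}\label{index}
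If $z$ is a tame $1$--cycle over $C(Y)$, then $\alpha\Theta(z)=p^*z$.
\end{lemma}

\begin{proof}
Consider any triple $(\phi_+,\phi_-,T)$ as in the definition of a cycle, but with $\phi_\pm$ only $(1,\ep)$--representations. The operator $1\otimes T$ intertwines $e_{\phi_\pm}(x)$ modulo compacts, so it compresses to an equivariant Fredholm family $\E_{\phi_+}\to\E_{\phi_-}$. The class of this family is additive, vanishes on triples $(\sigma,\sigma,1)$, and is invariant under norm continuous deformations.

For $z$ itself, the family is $\sum_g\chi_g(x)^2\phi_-(g)T\phi_+(g)^{-1}$. This is a compact perturbation of $T$, so its class is $p^*z$.

Now stabilize as in Construction~\ref{trunc}, and put $\nu=\phi_+|(1-P_n)$. For large $n$, small compact perturbations change $\phi_+$ into $(\phi_+|P_n)\oplus\nu$ and $\phi_-$ into $(\phi_-|Q_n)\oplus W_n\nu W_n^*$. Replacing $T$ by $W_n$, we find that the class is $[\E_{\phi_+|P_n}]-[\E_{\phi_-|Q_n}]$.
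\end{proof}

\section{The completion theorem}\label{comp-sec}

In this section $G$ is MF and has a \emph{$\gamma$--element}. The latter means that there are a second countable, locally compact, proper $G$--space $Z$, a separable and possibly graded $G$--$C_0(Z)$--algebra $\cP$, and classes
$$\eta\in KK^G(\C,\cP),\qquad\zeta\in KK^G(\cP,\C)$$
whose product $\gamma_G=\eta\otimes_\cP\zeta$ satisfies $p^*\gamma_G=1$.

Fix a $G$--map $q\colon Z\to X$, and nondegenerate Kasparov modules $(E_1,F_1)$ and $(H_2,F_2)$ representing $\eta$ and $\zeta$. Let $\pi$ be the representation of $G$ on $H=E_1\widehat\otimes_\cP H_2$. The algebra $C_0(Z)$ acts nondegenerately on $E_1$, commuting with all operators, and hence it acts on $H$. By Lemma~\ref{regular}, $\pi$ is tame.

\subsection{Twisting by a cocycle}

\begin{definition}
Let $V$ be a finitely generated projective Hilbert $B$--module. A \emph{$c$--cocycle} on $V$ is a family of norm continuous maps $\kappa_g\colon X\to GL(V)$ such that $\kappa_{gh}(x)=\kappa_g(x)\kappa_h(g^{-1}x)$, and $\|\kappa_s(x)^{\pm1}\|\leq c$ for $s\in S$.
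\end{definition}

\begin{construction}\label{twist}
Let $\A\subset C_b(X,\mathcal L(V))$ be a separable, unital, translation invariant $C^*$--algebra containing the $\kappa_g$. Through $q$, it acts on $E_1\otimes V$, and this action commutes with $F_1\otimes1$. So $(E_1\otimes V,F_1\otimes1)$ is an equivariant Kasparov $(\A,\cP\otimes B)$--module, with $G$ acting trivially on $V$.

Its Kasparov product with $\zeta\otimes1_B$ is an operator $F_\kappa$ on $H\otimes V$ that commutes with $\A$ and with $\pi\otimes1$ modulo compacts. We therefore have a $c$--cycle
$$z_\kappa=(\pi_\kappa,F_\kappa),\qquad \pi_\kappa(g)=\kappa_g\cdot(\pi(g)\otimes1).$$
Kasparov products exist and are unique up to operator homotopy~\cite[\S2]{Ka}, \cite{Sk}, and a product for $\A$ is also one for any smaller algebra. Hence $z_\kappa$ is well defined up to operator homotopy. In the same sense it is additive and natural in $B$.
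\end{construction}

A $1$--cocycle is the same thing as a $G$--bundle structure on $X\times V$. Every $G$--bundle has this form because $X$ is contractible. If two $1$--cocycles differ by a continuous unitary gauge transformation $w$, we may enlarge $\A$ to contain $w$. Then $w$ conjugates one representation to the other and commutes with $F_\kappa$ modulo compacts. For $1$--cocycles, $\pi_\kappa$ is tame by Lemma~\ref{regular}. So we obtain a natural homomorphism
$$\mu\colon K_G(X;B)\longrightarrow\varprojlim_\ep K^{1,\ep}(B),\qquad\mu[\kappa]=\Theta(z_\kappa).$$
Write $z_1$ for the cycle of the trivial cocycle on $\C$, and set $\gamma=\mu(1)=\Theta(z_1)\in\Lambda$.

\subsection{The two composites}

\begin{proposition}\label{section}
For $B=C(Y)$, the composite $\alpha\mu$ is the identity.
\end{proposition}

\begin{proof}
By Lemma~\ref{index}, we must show that $p^*z_\kappa=[\kappa]$ for each $1$--cocycle $\kappa$. The cycle $z_\kappa$ is the Kasparov product of $\zeta\otimes1_B$ with the twist of $\eta$ by the bundle $q^*\kappa$. After applying $p^*$, the twisting bundle is the pullback of $\kappa$ along the map $X\times Z\to X$, $(x,z)\mapsto q(z)$. By the universal property of $X$, this map is $G$--homotopic to the first projection. Twisting by a bundle pulled back from the first factor is multiplication by its class in $RKK^G(X;\C,B)$. Thus $p^*z_\kappa=p^*\gamma_G\cdot[\kappa]=[\kappa]$.
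\end{proof}

The next result says that multiplication by $\gamma$ forgets everything about an approximate representation except its bundle. In particular, it forgets the failure to be unitary.

\begin{proposition}\label{projection}
Given $c\geq1$ and $0<\ep\leq\ep_c$, there exists $0<\delta<\ep$ such that for every $B$ and every $x\in K^{c,\delta}(B)$,
$$\mu\alpha(x)=\gamma x\quad\text{in }K^{c,\ep}(B).$$
\end{proposition}

\begin{proof}
First let $x=[u]$, where $u$ is a genuine finite $c$--representation on $V$. Regard $u$ as a constant cocycle. We may take $\A$ to consist of constant functions and $z_u=z_1\otimes u$, so that $\Theta(z_u)=\gamma[u]$.

We deform the constant metric on $X\times V$ to the invariant metric $h$ of (\ref{metric}). For $0\leq\tau\leq1$, put
$$h_\tau=(h+\tau)(1+\tau h)^{-1}=\tau+(1-\tau^2)(\tau+h^{-1})^{-1},$$
$$\kappa^\tau_g(x)=h_\tau(x)^{1/2}\,u(g)\,h_\tau(g^{-1}x)^{-1/2}.$$
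Then $\kappa^1=u$, while $\kappa^0$ is a $1$--cocycle representing $\E_u$.

For $s\in S$, the operator $w=u(s)^*u(s)$ satisfies $c^{-2}\leq w\leq c^2$. By (\ref{metric}),
$$u(s)^*h_\tau(x)u(s)=\tau w+(1-\tau^2)\big(\tau w^{-1}+h(s^{-1}x)^{-1}\big)^{-1}.$$
Since inversion reverses order, the right side lies between $c^{-2}h_\tau(s^{-1}x)$ and $c^2h_\tau(s^{-1}x)$. Hence $\kappa=(\kappa^\tau)_\tau$ is a $c$--cocycle over $B[0,1]$.

We check that $\pi_\kappa$ is tame. Fix $a>0$. For $\tau\in[a,1]$ we have $a\leq h_\tau\leq a^{-1}$, and $h_\tau(x)$ is norm continuous in $\tau$, uniformly in $x$. Thus $\pi_{\kappa^\tau}$ is a norm continuous path on $[a,1]$ that ends at the tame representation $\pi\otimes u$. By Lemma~\ref{path}, the cocycle $(\kappa^{\max(\tau,a)})_\tau$ gives a tame representation over $B[0,1]$.

As $a\to0$, these cocycles converge to $\kappa$, boundedly and uniformly on compact subsets of $X$. Since $C_0(Z)$ acts nondegenerately, the representations converge $*$--strongly to $\pi_\kappa$. So $\pi_\kappa$ is tame by Lemma~\ref{limit}. Proposition~\ref{Theta} now gives
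$$\mu\alpha[u]=\Theta(z_{\kappa^0})=\Theta(z_{\kappa^1})=\gamma[u].$$

For the general case, consider the elements
$$\mu\alpha[u_\delta]-\gamma[u_\delta]\in K^{c,\ep}(A_\delta),\qquad 0\leq\delta<\ep.$$
They are compatible as $\delta$ decreases, and we have just shown that the one with $\delta=0$ vanishes. By Lemma~\ref{cont}, so does one with $\delta>0$. Every finite $(c,\delta)$--representation is a base change of $u_\delta$, so naturality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
By naturality, both propositions apply to the groups (\ref{Km}). We have $\alpha(\gamma)=1$, so $\gamma^2=\mu\alpha(\gamma)=\gamma$. Hence $1-\gamma$ is an idempotent in $I$, and it lies in every power $I^k$. The ring homomorphism $\alpha\colon\Lambda\to K_G^0(X)$ is surjective and preserves dimension, so $J=\alpha(I)$ is the augmentation ideal of $K^0_G(X)$.

The map $K_m^{c,\ep}(G)/I^k\to K_G^{-m}(X)/J^k$ is surjective by Proposition~\ref{section}. Choose $\delta$ as in Proposition~\ref{projection}, and suppose $x\in K_m^{c,\delta}(G)$ satisfies $\alpha(x)=\sum\alpha(a_i)y_i$ with $a_i\in I^k$. The element $x'=x-\sum a_i\mu(y_i)$ has $\alpha(x')=0$. In $K_m^{c,\ep}(G)$ we therefore have $x'=(1-\gamma)x'$, and so $x\in I^kK_m^{c,\ep}(G)$.

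Thus the kernels form a pro-zero system, and
$$\varprojlim_\ep K_m^{c,\ep}(G)/I^k\cong K_G^{-m}(X)/J^k.$$
Finally, since $X$ is finite, the $J$--adic completion of $K_G^{-m}(X)$ is $K^{-m}(BG)$ by~\cite[Theorem 4.4]{LO}.
\end{proof}

\section{Relations with previous work}\label{prev-sec}

\subsection{Unitary approximate representations}

The passage from unitary approximate representations to bundles goes back to Connes, Gromov and Moscovici~\cite{CGM}; see also~\cite{CD}. The idea of cutting the $\gamma$--element down to finite size by quasidiagonality is due to Dadarlat~\cite{Da}, who used it to realize $K$--theory classes for quasidiagonal groups. Lemmas~\ref{limit} and~\ref{path} are versions of arguments of Voiculescu~\cite{Vo1,Vo2}.

Up to conventions, $\Lambda$ is Willett's ring $QR(G)$. He proved that $QR(G)$ agrees with the $K$--theory of $BG$ when $G$ is torsion-free with the Haagerup property, and $C^*(G)$ is quasidiagonal with the local lifting property~\cite[Theorem 1.1]{Wi}. He does not need $BG$ to be finite. Closely related theorems of Dadarlat--Glebe and of Weinberger--Wu--Yu, the latter allowing torsion, are described in~\cite[Remark 1.2]{Wi}. Bunke~\cite{Bu} compared group-completed spaces of unitary approximate representations with $E$--theory and with the map of~\cite{Ra}, for a class of algebras built from nuclear quasidiagonal ones.

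Willett points out that his method cannot give an isomorphism for infinite groups with property (T), and asks for methods that reach them. Theorems~\ref{main} and~\ref{completion} provide two such statements. Proposition~\ref{T} shows why some modification is necessary.

\subsection{Non-unitary methods}

Using exponential weights to deform a $\gamma$--element to the trivial representation is Lafforgue's way around property (T) in the Baum--Connes conjecture~\cite{La}. Section~\ref{GL-sec} adapts his idea. What we need in addition is that the deformation can be carried out on Hilbert spaces and continuously in norm, so that it survives truncation. Twists of the assembly map by non-unitary finite dimensional representations were studied by Gomez-Aparicio~\cite{Go}.

Our theorems do not compute the deformation $K$--theory of genuine representations. Since they assume a $\gamma$--element, they also give no new cases of the Novikov conjecture.

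\section{The general linear Atiyah--Segal map}\label{GL-sec}

The aim of this section is the following result.

\begin{theorem}\label{one}
Let $G$ be as in Theorem~\ref{main}. Then $G$ has a $\gamma$--element for which there is a constant $c_0$ with $\gamma=1$ in $\varprojlim_\ep K^{c_0,\ep}(\C)$.
\end{theorem}

\subsection{Resolutions of the trivial representation}

\begin{lemma}\label{resolution}
Let $(H,\partial)$ be a complex of Hilbert spaces of finite length, with closed, densely defined differential. Suppose that $0$ is isolated in the spectrum of $D=\partial+\partial^*$ and that $\ker D$ is a line in degree zero. Put $F=\sgn D$.

Let $\pi_\tau$, $0\leq\tau\leq t$, be a norm continuous path of degree-preserving representations that commute with $F$ modulo compacts. Assume that $\pi_0$ is unitary and tame, and that $\pi_t$ commutes with $\partial$ and acts trivially on homology. Then $\Theta(\pi_0,F)=1$ in $\varprojlim_\ep K^{c_0,\ep}(\C)$ for some $c_0$.
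\end{lemma}

\begin{proof}
We extend the path in two steps. Write $H=\im\partial\oplus\ker D\oplus\im\partial^*$. The components of $F$ of degrees $\pm1$ commute with $\pi_t$ modulo compacts, and hence so do the projections onto these three summands. The filtration $\im\partial\subset\ker\partial$ is invariant. So $\pi_t$ is upper triangular, with compact off-diagonal entries. Conjugating by diagonal scalar matrices scales these entries to zero. This gives a norm continuous path of compact perturbations that ends at a representation $\pi'\oplus1\oplus\pi''$.

On $\im\partial^*$, the operator $\partial=F|D|$ intertwines $\pi''$ with $\pi'$. Hence $|D|\pi''|D|^{-1}=F\pi'F$, and this differs from $\pi''$ by compact operators. Put $m_\tau=1-\tau+\tau|D|$ for $0\leq\tau\leq1$. Then
$$m_\tau\pi''(g)m_\tau^{-1}=\pi''(g)+\big(F\pi'(g)F-\pi''(g)\big)\,\tau|D|m_\tau^{-1}.$$
The last factor is a strongly continuous family of positive contractions, and it is multiplied by a compact operator. So this is again a norm continuous path of compact perturbations.

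At the end of the path, $F$ is an exact unitary intertwiner on $(\ker D)^\perp$, and $\ker D$ carries the trivial representation. By compactness, the entire path consists of $c_0$--representations for some $c_0$. By Lemma~\ref{path} it is a tame homotopy, and Proposition~\ref{Theta} applies.
\end{proof}

\subsection{Non-positively curved manifolds}

Suppose $G$ acts on a manifold $M$ as in Theorem~\ref{main}. Fix $o\in M$, and let $\omega=(1+d(o,\cdot)^2)^{1/2}$ and $g\omega=\omega\circ g^{-1}$. We have $|d\omega|^2=1-\omega^{-2}$. The comparison theorems show that the Hessian of $\omega$ is bounded and is at least $\omega^{-3}$. They also show that $g\omega-\omega$ is bounded, with differential tending to zero at infinity.

We use Kasparov's $\gamma$--element~\cite[\S\S4--5]{Ka}. Here $Z=M$, and $\cP=E_1$ is the algebra of $C_0$ sections of the Clifford bundle. It acts on the space $H=H_2$ of square integrable forms. The class $\zeta$ is defined by $d+d^*$, and $F_1$ is the sum of exterior and interior multiplication by $d\omega$.

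\begin{proof}[Proof of Theorem~\ref{one} in the manifold case]
Consider Witten's deformation
$$\partial=e^{-t\omega}\,d\,e^{t\omega},\qquad D=\partial+\partial^*=d+d^*+tF_1.$$
The anticommutator of $d+d^*$ with $F_1$ is a bounded bundle endomorphism. So for some constant $a$ we have $D^2\geq t^2|d\omega|^2-at$.

The Weitzenb\"ock formula reads
$$D^2=(\nabla+t\,d\omega)^*(\nabla+t\,d\omega)+\mathcal R+2t\operatorname{Hess}\omega.$$
Here the curvature term $\mathcal R$ is bounded, and the Hessian acts on forms as a derivation. After enlarging $a$, this gives $D^2\geq2t\omega^{-3}-a$ in positive degrees. For $t\geq4$, average the two estimates with weights $t^{-1/2}$ and $1-t^{-1/2}$. In positive degrees we obtain
$$D^2\geq t(1-\omega^{-2}+\omega^{-3})-at^{1/2}-a\geq t/2-at^{1/2}-a.$$
Fix $t$ so large that this bound is positive and that $e^{-t\omega}$ is square integrable. The non-zero spectrum of $D^2$ on functions is contained in its spectrum on $1$--forms. Hence $0$ is isolated in the spectrum of $D$, and $\ker D=\C e^{-t\omega}$.

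Put $F=\sgn D$. For real $y$, let $R_y$ be $(D+iy)^{-1}$ on $(\ker D)^\perp$ and zero on $\ker D$. Let $b$ be a bounded operator preserving the domain of $D$, with $[D,b]$ bounded. Modulo finite rank operators, and up to a common positive constant, we have norm convergent integrals
$$[F,b]=-\int_{\mathbb R}R_y[D,b]R_y\,dy,\qquad FF_1+F_1F=\int_{\mathbb R}R_y(DF_1+F_1D)R_y^*\,dy.$$
By Rellich's lemma, the product of $R_y$ with a bundle endomorphism vanishing at infinity is compact. Since $d(g\omega-\omega)$ vanishes at infinity, the first formula shows that $F$ commutes modulo compacts with $\pi(g)$ and with $e^{\tau(g\omega-\omega)}$.

The endomorphism $DF_1+F_1D\geq2t|d\omega|^2-a$ is positive outside a compact set. So the second formula shows that $FF_1+F_1F$ is positive modulo compacts. Since $D-(d+d^*)$ is bounded, $F$ is also an $F_2$--connection. These are the conditions defining a Kasparov product, so $\gamma=\Theta(\pi,F)$.

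Finally, put
$$\pi_\tau(g)=e^{-\tau\omega}\pi(g)e^{\tau\omega}=e^{\tau(g\omega-\omega)}\pi(g),\qquad 0\leq\tau\leq t.$$
This path is norm continuous and commutes with $F$ modulo compacts. Its endpoint commutes with $\partial$ and fixes $e^{-t\omega}$. Lemma~\ref{resolution} completes the proof.
\end{proof}

\subsection{Hyperbolic groups}

Now let $G$ be hyperbolic, and let $\Delta$ be a contractible Rips complex. The group has a $\gamma$--element by~\cite{Tu2}. Mineyev and Yu~\cite{MY} constructed an invariant metric $\hat d$ on $G$ with the following properties. It is quasi-isometric to the word metric. It is additive along word geodesics, up to a bounded error. For each $g$, the variation of $\hat d(g,\cdot)-\hat d(1,\cdot)$ on sets of bounded diameter tends to zero at infinity.

For a simplex of $\Delta$, let $\omega$ be the mean of $\hat d(1,\cdot)$ over its vertices.

\begin{lemma}\label{Rips}
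For large $t$, the complex of chains $\xi$ on $\Delta$ with $e^{t\omega}\xi\in\ell^2$ has closed boundaries, and the augmentation identifies its homology with $\C$.
\end{lemma}

\begin{proof}
The augmentation is bounded for large $t$ because $G$ has at most exponential growth. Let $r_L$ move each vertex $L$ steps along a word geodesic toward $1$, stopping at $1$ if necessary. By hyperbolicity, $r_L$ sends the vertices of a simplex to a set whose diameter is bounded independently of $L$.

Up to translation, there are only finitely many reduced integral cycles of bounded diameter and norm, and each of them bounds. By induction on dimension, $r_L$ therefore extends to a chain map $f$ with bounded coefficients, which sends each simplex to a chain within distance $b$ of the images of its vertices. Here $b$ is independent of $L$. In the same way we find an operator $k$ with bounded coefficients and bounded propagation such that $1-f=\partial k+k\partial$.

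Fix $L>b$ so large that $f$ lowers $\omega$ by at least $1$ on all but finitely many simplices. Let $\Delta_0$ be the full subcomplex on a large ball containing the exceptions. Then $f$ preserves the chains on $\Delta_0$. On the weighted complex, $f$ is the sum of a finite rank operator and an operator of norm $O(e^{-t})$. So for large $t$, the operator $1-f$ is Fredholm on the space of cycles. The boundaries thus have finite codimension in the cycles, and hence are closed.

A reduced cycle $\xi$ is homologous to each $f^n\xi$. The distance from $f^n\xi$ to the finite dimensional space of chains on $\Delta_0$ tends to zero. Therefore so does its distance to the reduced cycles on $\Delta_0$, all of which bound in $\Delta$. Since the boundaries are closed, $\xi$ bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one} in the hyperbolic case]
Let $\pi_0$ be the unitary representation on the $\ell^2$ chains of $\Delta$; it is tame by Lemma~\ref{regular}. Put
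$$\partial_t=e^{t\omega}\partial e^{-t\omega},\qquad \pi_\tau(g)=e^{\tau(\omega-g\omega)}\pi_0(g),\qquad F=\sgn(\partial_t+\partial_t^*).$$
The operator $\partial_t$ has bounded propagation. So it commutes modulo compacts with every bounded function whose variation tends to zero at infinity, such as $\omega-g\omega$. It commutes exactly with $\pi_t$. Hence $\partial_t$, its adjoint, and $F$ commute with every $\pi_\tau$ modulo compacts. By Lemmas~\ref{resolution} and~\ref{Rips}, the cycle $z=(\pi_0,F)$ satisfies $\Theta(z)=1$ at some level $c_0$. Lemma~\ref{index} then gives $p^*z=1$.

It remains to show that $\Theta(z)=\gamma$. Equality in $KK(C_r^*G,\C)$ is generated by operator homotopy and the addition of degenerate cycles~\cite{Sk}, and all representations of $C_r^*G$ are tame. So it suffices to prove that $z=z_1$ in this group. Let $j$ denote Kasparov's reduced descent homomorphism.

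The algebra $C(\overline\Delta)$ of functions on the Gromov compactification acts on the $\ell^2$ chains by evaluation at barycenters, and it commutes with $F$ modulo compacts. The action of $G$ on $\overline\Delta$ is amenable~\cite{Ad}. Thus $z$ is the restriction of a class in $KK(C(\overline\Delta)\rtimes_rG,\C)$.

By Tu's theorem on amenable groupoids~\cite{Tu1}, the identity of $C(\overline\Delta)$ factors in $KK^G$ through a proper algebra. Any class $y\in KK^G(\C,\C)$ with $p^*y=1$ acts as the identity on proper algebras. Hence $\gamma_G$ acts as the identity on $C(\overline\Delta)$, and
$$z=j(\gamma_G)\otimes z=j(\eta)\otimes\big(j(\zeta)\otimes z\big).$$
Under the isomorphism $KK(\cP\rtimes G,\C)\cong KK^G(\cP,\C)$, the class in parentheses is $\zeta\otimes z$. This equals $\zeta$ because $p^*z=1$. Therefore $z=j(\eta)\otimes\zeta=z_1$.
\end{proof}

\subsection{The isomorphism theorem}

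\begin{proof}[Proof of Theorem~\ref{main}]
Surjectivity is Proposition~\ref{section}. Let $x\in\varprojlim_\ep K_m^{c,\ep}(G)$. By Proposition~\ref{projection}, we have $\mu\alpha(x)=\gamma x$. By Theorem~\ref{one} and (\ref{prod}), the elements $\gamma x$ and $x$ agree in $\varprojlim_\ep K_m^{c_0c,\ep}(G)$. So if $\alpha(x)=0$, then $x$ vanishes at level $c_0c$.
\end{proof}

Here is what the proof says about a pair of genuine representations.

\begin{corollary}\label{flat}
Let $G$ be a torsion-free group as in Theorem~\ref{main}. There is a constant $c_0$ such that the following are equivalent, for all finite dimensional $c$--representations $\rho_0$ and $\rho_1$:
\begin{enumerate}
\item the associated flat bundles define the same class in $K^0(BG)$;
\item for every $\ep>0$ there exist $N$ and $\sigma$ such that $\rho_0\oplus\sigma$ and $\rho_1\oplus\sigma$ lie in the same path component of $\Hom_{c_0c,\ep}(G,N)$.
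\end{enumerate}
\end{corollary}

\section{Groups with Kazhdan's property (T)}\label{T-sec}

\subsection{The need for large norms}

Call an idempotent of $A_0$ a \emph{Kazhdan idempotent} if it acts in every $c$--representation on a Hilbert space as a projection onto the invariant vectors. For $c=1$, such an idempotent exists whenever $G$ has property (T). For lattices in simple Lie groups of higher rank with finite center, one exists for all $c$ sufficiently close to $1$, by strong property (T)~\cite{dlS}.

\begin{proposition}\label{T}
Suppose $A_0$ contains a Kazhdan idempotent. Then for small $\ep$, the finite dimensional irreducible unitary representations of $G$ are linearly independent in $K_0^{c,\ep}(G)$. If $G$ is also infinite and residually finite, the kernel of $\alpha$ on $\varprojlim_\ep K_0^{c,\ep}(G)$ has infinite rank.
\end{proposition}

\begin{proof}
The idempotent lifts to some $A_\delta$. For $\ep\leq\delta$, its rank defines a homomorphism $\nu\colon K_0^{c,\ep}(G)\to\Z$. If $\rho$ is irreducible and unitary, the homomorphism $x\mapsto\nu(\overline\rho\cdot x)$ sends each unitary representation to the multiplicity of $\rho$ in it. This proves independence. An infinite residually finite group has infinitely many such $\rho$, whereas $K_G^0(X)$ is finitely generated.
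\end{proof}

Thus the irreducible unitary representations of $SL_3(\Z)$ remain independent for $c$ close to $1$. By the proof of Theorem~\ref{main}, for $c\geq c_0$ they span a finitely generated group.

\subsection{Genuine families}

The difference between the unitary and general linear theories is already visible for genuine representations. The next result answers~\cite[Question 5.4]{Ra}. The use of Higman's group follows an example of Leary recorded in~\cite[\S2]{Ra2}.

\begin{proposition}
There is a group $G$, with a finite $2$--dimensional classifying space, for which the image of the general linear map $\alpha_2^{GL}$ of~\cite{Ra} is strictly larger than that of the unitary map $\alpha_2$.
\end{proposition}

\begin{proof}
The elementary group $EL_3(\Z[x^{\pm1},y^{\pm1}])$ has property (T)~\cite{EJ}, so it is a quotient of a finitely presented group $Q$ with property (T)~\cite[Theorem 6.7]{Sh}. We may assume that $Q$ has generators $a$ and $b$ mapping to $\mathrm{diag}(x,x^{-1},1)$ and $\mathrm{diag}(y,1,y^{-1})$, and that $[a,b]$ is one of its relators.

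Higman's group is perfect and torsion-free, has a finite aspherical presentation, and has no non-trivial finite dimensional representations. Start with the free group on the generators of $Q$. For each relator $r\neq1$, amalgamate a copy of Higman's group, identifying one of its generators with $r$. The resulting group $G$ has a finite $2$--dimensional classifying space and the same representation spaces as $Q$. Since Higman's group is perfect, the class of the torus defined by $a$ and $b$ lifts to a class $v\in H_2(G;\Z)$.

A spherical family $\rho$ of unitary representations of $Q$ has constant isomorphism type~\cite[Lemma 8.3]{Ra}. Its bundle $E_\rho$ over $S^2\times BG$ is therefore a sum of external products of bundles on $S^2$ with flat bundles. Hence $\langle\mathrm{ch}_2E_\rho,[S^2]\times v\rangle=0$.

Now evaluate at $|x|=|y|=1$ to obtain a family $\rho(x,y)$ of general linear representations over the torus $T^2$. On $\langle a,b\rangle$ it is the sum of the characters $(x,y)$, $(x^{-1},1)$ and $(1,y^{-1})$. The first gives the Poincar\'e line bundle, and the others contribute nothing to $\mathrm{ch}_2$. So $\langle\mathrm{ch}_2E_\rho,[T^2]\times v\rangle=\pm1$.

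Adding the families $\rho(x^{-1},1)$ and $\rho(1,y^{-1})$ does not change this number. It makes the family nullhomotopic on the $1$--skeleton, because the block sum of a loop and its reverse is nullhomotopic by the usual rotation. The new family thus factors through $S^2$ up to homotopy, and its class is not in the image of $\alpha_2$.
\end{proof}

We end with two problems.

\begin{question}
Does Theorem~\ref{main} hold for all the groups in Theorem~\ref{completion}, and in particular for mapping class groups?
\end{question}

\begin{question}
For hyperbolic groups, can $c_0$ be taken arbitrarily close to $1$, as Lafforgue's work~\cite{La2} suggests?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ad} S. Adams, \emph{Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups}, Topology 33 (1994).

\bibitem{AS} M. F. Atiyah and G. B. Segal, \emph{Equivariant $K$--theory and completion}, J. Differential Geometry 3 (1969).

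\bibitem{Bu} U. Bunke, \emph{Group completion of representation spaces and $E$--theory}, arXiv:2611.41291.

\bibitem{CD} J. Carri\'on and M. Dadarlat, \emph{Almost flat $K$--theory of classifying spaces}, arXiv:1503.06170.

\bibitem{CGM} A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris 310 (1990).

\bibitem{Da} M. Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat $K$--theory}, Adv. Math. 384 (2021).

\bibitem{EM} H. Emerson and R. Meyer, \emph{Equivariant representable $K$--theory}, J. Topol. 2 (2009).

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

\bibitem{Go} M. P. Gomez-Aparicio, \emph{Morphisme de Baum--Connes tordu par une repr\'esentation non unitaire}, J. K-Theory 6 (2010).

\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005).

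\bibitem{Ha} U. Hamenst\"adt, \emph{Geometry of the mapping class groups I: Boundary amenability}, Invent. Math. 175 (2009).

\bibitem{Ka} G. G. Kasparov, \emph{Equivariant $KK$--theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{La} V. Lafforgue, \emph{$K$--th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002).

\bibitem{La2} V. Lafforgue, \emph{La conjecture de Baum--Connes \`a coefficients pour les groupes hyperboliques}, J. Noncommut. Geom. 6 (2012).

\bibitem{LO} W. L\"uck and B. Oliver, \emph{The completion theorem in $K$--theory for proper actions of a discrete group}, Topology 40 (2001).

\bibitem{MY} I. Mineyev and G. Yu, \emph{The Baum--Connes conjecture for hyperbolic groups}, Invent. Math. 149 (2002).

\bibitem{Mi} G. Mislin, \emph{Classifying spaces for proper actions of mapping class groups}, M\"unster J. Math. 3 (2010).

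\bibitem{Ra} D. A. Ramras, \emph{The topological Atiyah--Segal map}, arXiv:1607.06430.

\bibitem{Ra2} D. A. Ramras, \emph{Yang--Mills theory over surfaces and the Atiyah--Segal theorem}, arXiv:0710.0681.

\bibitem{dlS} M. de la Salle, \emph{Strong property (T) for higher-rank lattices}, Acta Math. 223 (2019).

\bibitem{Sh} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. 141 (2000).

\bibitem{Sk} G. Skandalis, \emph{Some remarks on Kasparov theory}, J. Funct. Anal. 56 (1984).

\bibitem{Tu1} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem{Tu2} J.-L. Tu, \emph{The gamma element for groups which admit a uniform embedding into Hilbert space}, Oper. Theory Adv. Appl. 153, Birkh\"auser.

\bibitem{Vo1} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976).

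\bibitem{Vo2} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$--algebras and homotopy}, Duke Math. J. 62 (1991).

\bibitem{Wi} R. Willett, \emph{An Atiyah--Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps}, arXiv:2610.24252.

\end{thebibliography}

\end{document}
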